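\documentclass[oneside,a4paper,12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title{Mixing actions of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every mixing action of a countable virtually nilpotent
group~$\Gamma$ by automorphisms of a compact connected group is mixing
of all orders if and only if~$\Gamma$ contains no infinite direct sum
of cyclic groups. This covers all such actions of~$\Q^d$ and of the
Heisenberg group. For these acting groups, mixing of all orders on an
arbitrary compact abelian group is detected by abelian subgroups.
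The result fails for every finitely generated metabelian group of
exponential growth, but it holds for a certain polycyclic group of
exponential growth.
\end{abstract}
\maketitle

For actions by automorphisms of a compact abelian group, the gap between
mixing and mixing of all orders depends both on the compact group and on
the group that acts. Earlier work falls into three parts. For~$\Z^d$,
Ledrappier~\cite{Led} found a gap on zero-dimensional groups, and
Masser~\cite{Mas} showed how to measure it, while Schmidt and
Ward~\cite{SW} used~$S$-unit equations to prove that there is no gap on
connected groups. For infinitely generated abelian groups, Miles and
Ward~\cite{MW} extended the last result to torsion-free groups~$\Gamma$
of finite rank, when the dual module is~$\Z[\Gamma]/I$ with~$I$ a radical
ideal. They also gave a counterexample for~$\Q^{\times}_{>0}$.
For non-commuting automorphisms the results have mostly been negative.
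Bhattacharya~\cite{Bha} showed that a group of automorphisms of a
finite-dimensional connected group is not mixing of all orders unless it
is virtually abelian, and Bergelson and Gorodnik~\cite{BG} constructed
mixing free groups of toral automorphisms that are not mixing on three
sets. Algebraic actions of the Heisenberg group are surveyed by Lind and
Schmidt~\cite{LS}. (A recent preprint~\cite{OAI} answers Rokhlin's
question on multiple mixing for a single transformation. We do not use it.)

Here we determine exactly which virtually nilpotent groups satisfy the
theorem of Schmidt and Ward. Say that a group has \emph{finite total rank}
if none of its subgroups is a direct sum of infinitely many non-trivial
cyclic groups. Examples include~$\Q^d$, the quasicyclic groups, the
finitely generated nilpotent groups and the unitriangular groups
over~$\Q$, but not~$\Q^{\times}_{>0}$ or~$\Q/\Z$. Our main result,
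Theorem~\ref{main}, says that finite total rank is necessary and
sufficient. So the restrictions in~\cite{MW} on the module are not needed,
and neither the acting group nor the compact group need be abelian.
It is then natural to ask whether a finitely generated group satisfying
the theorem must be virtually nilpotent. We show that this is so for
metabelian groups (Corollary~\ref{metabelian}) and false in general
(Theorem~\ref{exotic}). We do not obtain a classification of all groups.

Let~$\alpha$ be a measure-preserving action of a countable group~$\Gamma$
on a probability space~$(X,\mu)$. A sequence in~$\Gamma$ tends
to~$\infty$ if it eventually leaves each finite set. The action is
\emph{mixing on~$r$ sets} if, for all measurable~$B_1,\dots,B_r$,
$$
\mu\left(\alpha_{\gamma_1}B_1\cap\dots\cap\alpha_{\gamma_r}B_r\right)
\longrightarrow\mu(B_1)\cdots\mu(B_r)
$$
whenever~$\gamma_s^{-1}\gamma_t\to\infty$ for all~$s\neq t$. It is
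\emph{mixing} if this holds for~$r=2$, and \emph{mixing of all orders} if
it holds for every~$r$. Compact groups are metrizable and carry Haar
measure.

\section{Algebraic actions}

An \emph{algebraic} action is an action of~$\Gamma$ by automorphisms of a
compact abelian group~$X$. It is dual to a countable left
$\Z[\Gamma]$-module~$M=\widehat X$, and~$X$ is connected exactly when~$M$
has no additive torsion. By orthogonality of characters, the action fails
to be mixing on~$r$ sets if and only if there are~$a_1,\dots,a_r\in M$,
not all zero, and sequences in~$\Gamma$ with
\begin{equation}\label{relation}
\gamma_1^{(j)}a_1+\dots+\gamma_r^{(j)}a_r=0\ \text{ for all }j,
\qquad
(\gamma_s^{(j)})^{-1}\gamma_t^{(j)}\to\infty\ \text{ for }s\neq t.
\end{equation}
In particular it is mixing if and only if each non-zero element of~$M$
has finite stabilizer (see~\cite[Th.~1.6]{Sch}). We use these criteria to
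define mixing, and mixing of all orders, for any module, countable or not.

It will be useful to treat the sequences in~\eqref{relation} as elements
of a group. Fix a non-principal ultrafilter on~$\mathbb N$, and say that
something holds for \emph{most}~$j$ if it holds on a set in the
ultrafilter. The ultrapower~$S^*$ of a set~$S$ consists of the sequences
$(s^{(j)})$ in~$S$, two being identified if they agree for most~$j$.
It contains~$S$ as the constant sequences. For groups~$H\le G$ write
$$
\Ind_H^GU=\Z[G]\otimes_{\Z[H]}U=\bigoplus_{\delta\in G/H}\delta\otimes U.
$$
Since~$M^*$ is a~$\Gamma^*$-module, there is a map of~$\Gamma^*$-modules
$$
\Phi_M:\Ind_\Gamma^{\Gamma^*}M\longrightarrow M^*,\qquad
\delta\otimes a\longmapsto\delta a.
$$
A \emph{relation} is a non-zero element of~$\ker\Phi_M$. We write it
as~$\sum_s\delta_s\otimes a_s$, with the~$a_s$ non-zero and the
cosets~$\delta_s\Gamma$ distinct.

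\begin{lemma}\label{criterion}
A module~$M$ is mixing of all orders if and only if~$\Phi_M$ is injective.
\end{lemma}

\begin{proof}
Sequences as in~\eqref{relation} lie in distinct cosets of~$\Gamma$, so
they give a relation. Conversely, given a relation and a finite
set~$F\subset\Gamma$, for most~$j$ we have $\sum_s\delta_s^{(j)}a_s=0$ and
$(\delta_s^{(j)})^{-1}\delta_t^{(j)}\notin F$ for~$s\ne t$.
Letting~$F$ exhaust~$\Gamma$ gives a subsequence
satisfying~\eqref{relation}.
\end{proof}

Recall that a submodule is \emph{essential} if it has non-zero
intersection with every non-zero submodule.

\begin{lemma}\label{permanence}
Let~$H$ be a subgroup of~$\Gamma$.
\begin{enumerate}
\item Mixing of all orders passes to submodules, to direct sums and to
restrictions to~$H$. If~$H$ has finite index and~$M$ is mixing of all
orders for~$H$, then it is so for~$\Gamma$.
\item If an~$H$-module~$U$ is mixing, or mixing of all orders, then so
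is~$\Ind_H^\Gamma U$.
\item If~$\Gamma$ is subnormal in a group~$G$ and~$M'$ is essential
in~$M$, then $\Ind_\Gamma^GM'$ is essential in~$\Ind_\Gamma^GM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion is clear from~\eqref{relation}. If~$H$ has finite
index then~$\Gamma^*=H^*\Gamma$,
so~$\Ind_H^{H^*}M=\Ind_\Gamma^{\Gamma^*}M$.

(2) The stabilizer of a non-zero element permutes its finitely many
non-zero components, so a subgroup of finite index fixes each of them.
This deals with mixing. For mixing of all orders, the map~$\Phi$ for the
induced module is the composite
$$
\Ind_{H^*}^{\Gamma^*}\Ind_H^{H^*}U\longrightarrow
\Ind_{H^*}^{\Gamma^*}U^*\longrightarrow(\Ind_H^\Gamma U)^*.
$$
The first map is injective by hypothesis. The second is injective because
elements in distinct cosets of~$H^*$ lie in distinct cosets of~$H$ for
most~$j$.

(3) By induction along a subnormal series we may take~$\Gamma$ to be
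normal. Then~$\delta\otimes M'$ is an essential~$\Gamma$-submodule
of~$\delta\otimes M$ for each~$\delta$, and a direct sum of essential
submodules is essential.
\end{proof}

The \emph{support} of an element of a direct sum is the set of indices at
which it is non-zero. The next observation is immediate, and will be used
often.

\begin{lemma}\label{support}
Let~$W$ be a non-zero submodule of a direct sum~$\bigoplus_iV_i$ of
modules over a ring~$R$, and let~$w\in W\setminus\{0\}$ have minimal
support. Then all non-zero elements of~$Rw$ have the same support. In
particular~$Rw$ embeds in~$V_i$ for each~$i$ in that support.\qed
\end{lemma}

Say that~$\Gamma$ has the \emph{Schmidt--Ward property} if every mixing
algebraic action of~$\Gamma$ on a connected group is mixing of all orders.
By Lemma~\ref{permanence}(2), a counterexample for a subgroup induces one
for~$\Gamma$, so this property passes to subgroups.

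\section{Actions of abelian groups}

An abelian group has finite total rank exactly when it has finite
torsion-free rank and only finitely many elements of prime order. It then
has only finitely many elements of each finite order. The following
theorem contains the main result of~\cite{MW}, which is the case of a
torsion-free group and a radical cyclic module.

\begin{theorem}\label{abelian}
Let~$\Gamma$ be an abelian group of finite total rank. Then every
mixing~$\Gamma$-module without additive torsion is mixing of all orders.
\end{theorem}

\begin{proof}
As in~\cite{MW}, we localize so as to reach a field and then apply the
following result~\cite[Th.~1.1]{ESS}.

\begin{theorem}[Evertse, Schlickewei and Schmidt]\label{ess}
Let~$K$ be a field of characteristic zero, let~$G$ be a subgroup
of~$(K^\times)^n$ of finite torsion-free rank, and
let~$c_1,\dots,c_n\in K^\times$. Then the equation
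$c_1x_1+\dots+c_nx_n=1$ has only finitely many solutions
$(x_1,\dots,x_n)\in G$ for which no non-empty subsum vanishes.
\end{theorem}

Suppose that~$\sum_s\delta_s\otimes a_s$ is a relation for such a
module~$M$. We may assume that the~$a_s$ generate~$M$. Let~$T$ be the
torsion subgroup of~$\Gamma$. For~$\varepsilon\in T^*\setminus T$ put
$$
L(\varepsilon)=\{\tau\in T\mid\tau\in\langle\varepsilon^{(j)}\rangle
\text{ for most }j\}.
$$
This subgroup is infinite. Indeed, the order of~$\varepsilon^{(j)}$
exceeds any given bound for most~$j$, and involves only finitely many
primes. So there is a prime~$p$ such that, for each~$k$, the
group~$\langle\varepsilon^{(j)}\rangle$ contains an element of
order~$p^k$ for most~$j$. There are finitely many elements of that order,
so one of them lies in~$L(\varepsilon)$.

List as~$\varepsilon_1,\varepsilon_2,\dots$ the elements of~$T^*$ (if any)
that lie in one of the cosets~$\delta_s^{-1}\delta_t\Gamma$
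with~$s\neq t$. Since an infinite subgroup fixes no non-zero element
of~$M$, we can choose~$\tau_n\in L(\varepsilon_n)$ successively so that
\begin{equation}\label{choice}
(1-\tau_1)\cdots(1-\tau_n)a_1\neq0\quad\text{for all }n.
\end{equation}
Let~$S\subset\Z[\Gamma]$ be the multiplicative set generated by the
non-zero integers, the elements~$1-\gamma$ with~$\gamma$ of infinite
order, and the elements~$1-\tau_n$. Generators of the first two kinds act
injectively on~$M$. Each~$\tau_n$ acts semisimply on~$\Q\otimes M$, so all
positive powers of~$1-\tau_n$ have the same kernel. By~\eqref{choice}, no
element of~$S$ kills~$a_1$.

Thus~$S^{-1}M$ is a non-zero finitely generated module
over~$S^{-1}\Z[\Gamma]$, and so it has a simple quotient. This quotient
is a field~$K$ of characteristic zero, on which~$\Gamma$ acts through a
character~$\chi:\Gamma\to K^\times$. By the choice of~$S$,
\begin{equation}\label{kernel}
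\ker\chi\subset T\quad\text{and}\quad
L(\varepsilon_n)\not\subset\ker\chi\ \text{ for all }n.
\end{equation}
The images~$b_s\in K$ of the~$a_s$ are not all zero, and
$\sum_s\chi(\delta_s^{(j)})b_s=0$ for most~$j$. Discard the terms
with~$b_s=0$, and take a minimal non-empty subsum that vanishes for
most~$j$. It contains two distinct indices~$s,t$, and for most~$j$ none of
its proper non-empty subsums vanishes. Divide by the term with index~$s$.
By Theorem~\ref{ess}, $\chi((\delta_s^{(j)})^{-1}\delta_t^{(j)})$ lies in
a fixed finite set for most~$j$. Hence it equals~$\chi(\gamma)$ for some
fixed~$\gamma\in\Gamma$ and most~$j$. So
$\varepsilon=\delta_s^{-1}\delta_t\gamma^{-1}$ lies
in~$(\ker\chi)^*\subset T^*$. It is therefore one of the~$\varepsilon_n$,
and~$L(\varepsilon)\subset\ker\chi$. This contradicts~\eqref{kernel}.
\end{proof}

The hypothesis on the rank is needed, even for torsion groups.

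\begin{proposition}\label{sums}
A countable group that does not have finite total rank has a mixing
algebraic action on a connected group that is not mixing on four sets.
\end{proposition}

\begin{proof}
By inducing, it is enough to treat a direct sum~$\Gamma$ of countably many
cyclic groups which are either all infinite, or all finite and
non-trivial. In the first case~$\Gamma\cong\Q^\times_{>0}$, and we use the
example of~\cite{MW}: the module~$\Q$ is mixing, and the identity
$n=(n-1)+1$ shows that it is not mixing on three sets.

In the second case write
$\Gamma=\bigoplus_j\langle x_j\rangle\times\langle y_j\rangle$. Let~$E_j$
be the set of characters of~$\langle x_j\rangle\times\langle y_j\rangle$
that are trivial on~$x_j$ or on~$y_j$, and
put~$E=\prod_jE_j\subset\widehat\Gamma$. Let~$M$ be the image
of~$\Z[\Gamma]$ in the ring of complex functions on~$E$. A
non-zero~$f\in M$ is non-zero throughout a cylinder set defined by the
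first~$n$ coordinates, for some~$n$. If~$\gamma f=f$ then~$\gamma=1$ on
that cylinder. So for~$j>n$ the~$j$th component of~$\gamma$ is constant
on~$E_j$, and hence is trivial. Thus~$M$ is mixing. On the other
hand~$1-x_j-y_j+x_jy_j=0$ in~$M$ for every~$j$.
\end{proof}

\section{Actions of nilpotent groups}

\begin{theorem}\label{main}
The following are equivalent for a countable virtually nilpotent
group~$\Gamma$.
\begin{enumerate}
\item $\Gamma$ has finite total rank.
\item Every mixing action of~$\Gamma$ by automorphisms of a compact
connected group, abelian or not, is mixing of all orders.
\item Every mixing algebraic action of~$\Gamma$ on a connected group is
mixing on four sets.
\end{enumerate}
\end{theorem}

The main step does not involve connectedness.

\begin{theorem}\label{reduction}
Let~$\Gamma$ be a virtually nilpotent group of finite total rank.
A~$\Gamma$-module is mixing of all orders if and only if its restriction
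to every abelian subgroup is mixing of all orders.
\end{theorem}

The proof separates modules that contain an induced submodule from those
that do not. This division comes from work of Segal~\cite{Seg} and
Brookes~\cite{Bro} on modules over nilpotent and polycyclic groups.
Commutation relations have also long been used to prove multiple mixing
for flows and Lie group actions (see~\cite{Moz} and~\cite{Ryz}).

We need some classical facts about a nilpotent group~$\Gamma$ of finite
total rank, for which see~\cite[Ch.~2, 5, 6]{LR}. Its torsion
subgroup~$T$ is a \v Cernikov group, that is, a finite extension of a
product of finitely many quasicyclic groups. Its Hirsch
length~$h(\Gamma)=h(\Gamma/T)$ is finite. In particular~$\Gamma$ has finite
Pr\"ufer rank. Call a subgroup~$H$ \emph{small} if~$h(H)<h(\Gamma)$.
If~$H$ is not small, then every element of~$\Gamma$ has a positive power
in~$H$. If~$H$ is small, then it lies in a normal subgroup~$N$ for
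which~$\Gamma/N$ is non-trivial, torsion-free and abelian.

\begin{lemma}\label{normalizer}
Let~$\Gamma$ be nilpotent of finite total rank, and let~$G_0$ be its
normalizer in~$\Gamma^*$.
\begin{enumerate}
\item If~$\delta\in\Gamma^*\setminus G_0$,
then~$\Gamma\cap\delta\Gamma\delta^{-1}$ is small.
\item There is an abelian subgroup~$A\le\Gamma$
with~$G_0\subset A^*\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group~$\Gamma$ has a finite central series whose factors are
\v Cernikov or torsion-free. By induction on its length, the
map~$\gamma\mapsto\gamma^n$ is finite-to-one for each~$n\ge1$. So an
element of~$\Gamma^*$ with a positive power in~$\Gamma$ lies in~$\Gamma$.
If~$\Gamma\cap\delta\Gamma\delta^{-1}$ is not small, it follows
that~$\delta^{-1}\Gamma\delta\subset\Gamma$. The isomorphic
group~$\Gamma\cap\delta^{-1}\Gamma\delta$ is not small either, so the same
holds for~$\delta^{-1}$. Hence~$\delta\in G_0$.

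(2) Choose a finitely generated subgroup~$H$ that is not small, and
let~$C$ be its centralizer in~$\Gamma$. If~$\delta\in G_0$, then
conjugation by~$\delta$ agrees on the generators of~$H$ with conjugation
by~$\delta^{(j)}$ for most~$j$. Taking~$\gamma=\delta^{(j)}$ for one
such~$j$ gives~$\gamma^{-1}\delta\in C^*$. So~$G_0\subset\Gamma C^*$, and
taking inverses gives~$G_0\subset C^*\Gamma$. It now suffices to show that
the centre~$A$ of~$C$ has finite index in~$C$.

Every element of~$C$ has a power in~$C\cap H\subset A$, so~$C/A$ is a
torsion group. Let~$B$ be its centre. Commutation defines a bilinear map
$B\times C/A\to A\cap T$, under which no non-trivial element of~$B$ pairs
trivially with all of~$C/A$. So~$B$ involves only the finitely many primes
occurring in~$T$. It has no non-trivial divisible subgroup, because a
divisible group pairs trivially with a torsion group. Having finite rank,
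$B$ is therefore finite. A nilpotent group whose centre has finite
exponent has finite exponent itself, so~$C/A$ has finite exponent and
finite rank, and is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
By Lemma~\ref{permanence}(1), only one implication needs proof and we may
assume that~$\Gamma$ is nilpotent. We use induction on~$h(\Gamma)$.
Let~$M$ be mixing of all orders for every abelian subgroup. Call a module
\emph{impervious} if none of its non-zero submodules embeds in a module
induced from a small subgroup.

Suppose first that~$M$ is not impervious. We claim that it has a non-zero
submodule that is mixing of all orders. By transitivity of induction,
some non-zero submodule~$W\subset M$ embeds in a module~$\Ind_N^\Gamma V$,
where~$N$ is normal and~$\Gamma/N$ is non-trivial, torsion-free and
abelian. This is a direct sum of~$N$-modules indexed by~$\Gamma/N$.
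By Lemma~\ref{support} there is a non-zero~$N$-submodule~$U\subset W$
whose non-zero elements all have the same support. Give~$\Gamma/N$ an
invariant total order. The supports of the translates~$\gamma U$,
for~$\gamma\in\Gamma/N$, have distinct largest elements, so the sum of
these translates is direct. Thus~$M$ contains~$\Ind_N^\Gamma U$. By the
inductive hypothesis~$U$ is mixing of all orders for~$N$, and
Lemma~\ref{permanence}(2) proves the claim.

Suppose next that~$M$ is impervious. We claim that~$M$ itself is mixing of
all orders. The group~$\Gamma^*$ is nilpotent, so multiplying~$G_0$ by the
terms of its upper central series gives a chain
$$
G_0\trianglelefteq G_1\trianglelefteq\dots\trianglelefteq G_c=\Gamma^*.
$$
Put~$M_k=\Ind_\Gamma^{G_k}M$. By Lemma~\ref{normalizer}(2) we
have~$M_0\subset\Ind_A^{A^*}M$ with~$A$ abelian, so~$\Phi_M$ is injective
on~$M_0$. Since~$\ker\Phi_M$ is a~$G_c$-submodule of~$M_c$, it suffices to
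show that, for each~$k$,
\begin{equation}\label{meets}
W\cap M_0\neq0\quad\text{for every non-zero $G_k$-submodule }
W\subset M_k.
\end{equation}
This is trivial for~$k=0$. Assume it for~$k$, and let~$W$ be a
non-zero~$G_{k+1}$-submodule of
$$
M_{k+1}=\bigoplus_{\delta\in G_{k+1}/G_k}\delta M_k.
$$
Each summand is a~$G_k$-module. Choose a non-zero~$w\in W$ of minimal
support, and translate it so that its support contains the trivial coset.
If that is the whole support then~$W\cap M_k\neq0$ and we are done.
Otherwise~$\Z[G_k]w$ embeds both in~$M_k$ and in~$\delta M_k$ for
some~$\delta\notin G_k$. By~\eqref{meets}, some
non-zero~$\Gamma$-submodule of~$M_0$ then embeds in~$\delta M_k$.

Now~$M_0$ is a direct sum of twists of~$M$ by automorphisms of~$\Gamma$,
each of which is impervious. On the other hand,
$$
\delta M_k=\bigoplus_{\eta\in\delta G_k/\Gamma}\eta\otimes M
$$
is, as a~$\Gamma$-module, a direct sum of modules induced from the
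stabilizers $\Gamma\cap\eta\Gamma\eta^{-1}$. These are small by
Lemma~\ref{normalizer}(1). Applying Lemma~\ref{support} to each of the two
direct sums in turn gives a contradiction. This proves~\eqref{meets}, and
hence the claim.

Finally let~$M$ be arbitrary. The two claims apply to its submodules, so
every non-zero submodule contains a non-zero submodule that is mixing of
all orders. By Zorn's lemma some direct sum~$M'$ of such submodules is
essential in~$M$, and~$\Phi_{M'}$ is injective by
Lemma~\ref{permanence}(1). Every subgroup of the nilpotent
group~$\Gamma^*$ is subnormal, so~$\Ind_\Gamma^{\Gamma^*}M'$ is essential
in~$\Ind_\Gamma^{\Gamma^*}M$ by Lemma~\ref{permanence}(3). It meets
$\ker\Phi_M$ trivially, so~$\ker\Phi_M=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly~(2) implies~(3), and~(3) implies~(1) by Proposition~\ref{sums}.
Assume~(1). For abelian~$X$, statement~(2) follows from
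Theorems~\ref{abelian} and~\ref{reduction}.

Let~$X$ be any compact connected group. By the structure
theorem~\cite[Ch.~9]{HM}, its commutator subgroup~$X'$ is topologically
generated by the simple connected Lie groups~$X_i$ that are closed and
normal in~$X$. Any finite-dimensional representation of~$X$ is trivial on
all but finitely many~$X_i$. The group~$\Gamma$ permutes the~$X_i$. The
stabilizer of~$X_i$ fixes a non-constant function, namely the character of
the adjoint representation of~$X$ on the Lie algebra of~$X_i$. So if the
action is mixing, these stabilizers are finite.

By the Peter--Weyl theorem, failure of mixing on~$r$ sets gives
irreducible representations~$\pi_1,\dots,\pi_r$, not all trivial, such
that~$\gamma_1^{(j)}\pi_1\otimes\dots\otimes\gamma_r^{(j)}\pi_r$ has a
non-zero invariant vector, for sequences moving apart as
in~\eqref{relation}. For large~$j$, each~$X_i$ acts non-trivially on at
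most one tensor factor. That factor then has a non-zero~$X_i$-invariant
vector, and since it is irreducible and~$X_i$ is normal, $X_i$ acts
trivially on it after all. So every~$\pi_s$ is a character of~$X/X'$.
This contradicts the abelian case, applied to the mixing action on~$X/X'$.
\end{proof}

Theorem~\ref{reduction} also settles the disconnected case for finitely
generated groups. A mixing algebraic~$\Z^d$-action is mixing of all orders
if and only if, for each rational prime~$p$, the only associated prime of
its module that may contain~$p$ is~$\langle p\rangle$
(see~\cite[Sect.~27]{Sch}). This gives the following.

\begin{corollary}\label{disconnected}
An algebraic action of a finitely generated nilpotent group, with dual
module~$M$, is mixing of all orders if and only if it is mixing and, for
every prime~$p$ and every free abelian subgroup~$A$, the module
$\{a\in M\mid pa=0\}$ is torsion-free over~$\F_p[A]$.\qed
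\end{corollary}

For example, let~$N$ be the discrete Heisenberg group, generated by~$x$
and~$y$ with central commutator~$z$. Put~$f=1+x+y$ and
$$
M=\F_2[N]/\F_2[N]f.
$$
In contrast to Ledrappier's example, which is defined by the same
polynomial over~$\Z^2$, this module is mixing of all orders. To see this,
note that any abelian subgroup~$A$ lies in the kernel of a non-zero
homomorphism~$\xi:N\to\Z$. Changing the sign if necessary, $\xi$ attains
its maximum on~$\{1,x,y\}$ only once. Grade the domain~$\F_2[N]$ by~$\xi$,
and call the difference between the highest and lowest degrees in a
non-zero element its width. Width is additive under multiplication.
By subtracting left multiples of~$f$, any non-zero element of~$M$ can be
represented by an element of smaller width than~$f$. Multiplying this by a
non-zero element of~$\F_2[A]$ preserves its width, so the product is not a
multiple of~$f$. Thus~$M$ is torsion-free over every~$\F_2[A]$. In
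particular it is mixing, and Corollary~\ref{disconnected} applies.

\section{Actions of groups of exponential growth}

Outside the nilpotent class there are further obstructions. The first one
below is due to Bergelson and Gorodnik~\cite{BG}.

\begin{proposition}\label{obstructions}
A countable group does not have the Schmidt--Ward property if it contains
either
\begin{enumerate}
\item a non-abelian free group, or
\item a group~$L\rtimes\langle t\rangle$, where~$L$ is abelian and
non-trivial and no~$t^k$ with~$k\neq0$ commutes with a non-trivial element
of~$L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a free subgroup~$\langle g,h\rangle$ of~$\mathrm{SL}_2(\Z)$ of
rank two whose non-trivial elements are hyperbolic. The module~$\Z^2$ is
mixing. The elements~$g_j=h^jgh^{-j}$ satisfy
$g_j^2-\operatorname{tr}(g)g_j+1=0$, so it is not mixing on three sets.

(2) Let~$M$ be the augmentation ideal of~$\Z[L]$, with~$L$ acting by
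multiplication and~$t$ by conjugation. A non-zero element of~$M$ involves
at least two elements of~$L$, and only the identity
of~$L\rtimes\langle t\rangle$ fixes two points of~$L$. So~$M$ is mixing.
Take~$a\in L\setminus\{1\}$, and put~$a_n=t^nat^{-n}$ and~$f=1-a$.
Then~$t^n\cdot f=1-a_n$, so
$$
f-a_n\cdot f-t^n\cdot f+at^n\cdot f=0.
$$
The elements~$1,a_n,t^n,at^n$ move apart as~$n\to\infty$, so~$M$ is not
mixing on four sets.
\end{proof}

\begin{corollary}\label{metabelian}
A finitely generated metabelian group has the Schmidt--Ward property if
and only if it is virtually nilpotent.
\end{corollary}

\begin{proof}
One direction is contained in Theorem~\ref{main}. For the other, the
commutator subgroup~$\Gamma'$ is a finitely generated module
over~$R=\Z[\Gamma/\Gamma']$. If~$\Gamma$ has finite image
in~$(R/P)^\times$ for each associated prime~$P$ of this module, then a
subgroup of finite index acts unipotently on~$\Gamma'$, and~$\Gamma$ is
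virtually nilpotent. Otherwise some~$t\in\Gamma$ has infinite order in
some~$(R/P)^\times$, and Proposition~\ref{obstructions}(2) applies to a
submodule~$L\cong R/P$ of~$\Gamma'$.
\end{proof}

Nevertheless, polynomial growth is not the dividing line. Let~$N$ be the
Heisenberg group as above, with centre~$C=\langle z\rangle$. For the rest
of this section put
$$
\Gamma=N\rtimes\langle t\rangle,\qquad txt^{-1}=x^2y,\quad tyt^{-1}=xy.
$$
Then~$t$ commutes with~$z$, and acts on~$N/C=\Z^2$ with
eigenvalues~$\lambda^{\pm1}$, where $\lambda=(3+\sqrt5)/2$. So~$\Gamma$ is
polycyclic of exponential growth, and no element of~$\Gamma\setminus N$
has a finite orbit on the lines through the origin in~$\Q^2$.

\begin{theorem}\label{exotic}
The group~$\Gamma$ has the Schmidt--Ward property.
\end{theorem}

By Proposition~\ref{obstructions}(2), the quotient~$\Gamma/C$ does not.
The difference comes from the next lemma, which adapts arguments of
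Bergman~\cite{Ber} and of Bieri and Strebel~\cite{BS}. Let~$F$ be a field,
let~$q\in F^\times$ have infinite order, and put
$A=F[N]/\langle z-q\rangle$. This is a Noetherian domain with a basis of
monomials~$x^my^n$, and we call~$(m,n)$ the \emph{exponent} of such a
monomial. For a line~$\ell\subset\Q^2$ through the origin, the monomials
with exponent in~$\ell$ span a Laurent polynomial ring~$A_\ell$. For a
finitely generated~$A$-module~$Y$, put
$$
\Delta(Y)=\{\ell\mid Y\text{ is not finitely generated over }A_\ell\}.
$$
Clearly~$\Delta(Y_1\oplus Y_2)=\Delta(Y_1)\cup\Delta(Y_2)$, and~$\Delta$
does not increase on passing to submodules or quotients.

\begin{lemma}\label{torus}
Let~$Y$ be a finitely generated torsion~$A$-module.
\begin{enumerate}
\item If~$b\in A\setminus\{0\}$ kills~$a\in Y$, then each line
in~$\Delta(Aa)$ is parallel to the difference of two distinct exponents
of~$b$. In particular~$\Delta(Y)$ is finite.
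\item If~$Y\neq0$, then~$\Delta(Y)\neq\emptyset$.
\item If the action of~$N$ on~$Y$ extends to a linear action
of~$\langle g\rangle N$ for some~$g\in\Gamma\setminus N$, then~$Y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If~$\ell$ is parallel to no such difference, then the highest and
lowest terms of~$b$ in the grading by~$\Z^2/(\Z^2\cap\ell)$ are units.
So finitely many monomial multiples of~$a$ generate~$Aa$ over~$A_\ell$.

(2) We may assume that~$Y=Aa$. Suppose that~$\Delta(Y)=\emptyset$. For
each unit vector~$\xi\in\mathbb R^2$ there is an element killing~$a$ with
a unique exponent~$e$ maximizing~$\xi\cdot e$. Indeed, any non-zero
element killing~$a$ will do unless~$\xi$ is orthogonal to a rational
line~$\ell$. In that case take a monomial~$u$ whose exponent has positive
inner product with~$\xi$. Since~$Y$ is Noetherian over~$A_\ell$, we have
$u^na\in\sum_{0\le i<n}A_\ell u^ia$ for some~$n$, which gives the required
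element.

By compactness, finitely many of these elements suffice for all~$\xi$,
with $\xi\cdot(e-e')\ge\epsilon$ for all their other exponents~$e'$ and a
fixed~$\epsilon>0$. Given an exponent~$m$ of large norm,
take~$\xi=m/|m|$. The monomial with exponent~$m$ then acts on~$a$ as a
combination of those with exponents~$m+e'-e$, which have smaller norm.
So~$d=\dim_FY$ is finite. Taking determinants in~$[x,y]=z$ gives~$q^d=1$,
so~$d=0$.

(3) The finite set~$\Delta(Y)$ is~$g$-invariant, so it is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exotic}]
Let~$M$ be a mixing~$\Gamma$-module without additive torsion, and suppose
that~$\sum_s\delta_s\otimes a_s$ is a relation. We shall produce a
relation for an abelian subgroup~$\langle g,z\rangle$, contradicting
Theorem~\ref{abelian}. We use throughout that~$M$ is mixing of all orders
for~$N$, by Theorems~\ref{abelian} and~\ref{reduction}.

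\smallskip
\emph{Step 1: reductions.}
Replace~$M$ by~$\Q\otimes M$. If some~$a_s$ is not torsion
over~$\Q[z^{\pm1}]$, replace~$M$ by~$\Q(z)\otimes_{\Q[z^{\pm1}]}M$, which
is still mixing. Otherwise multiply all the~$a_s$ by a polynomial in~$z$,
so that they are killed by one irreducible polynomial without all becoming
zero. In both cases we may now assume that~$\Gamma$ acts linearly on~$M$
over a field~$K$ of characteristic zero, and that~$z$ acts as a scalar~$q$
of infinite order.

For~$C\le G\le\Gamma^*$ write~$K_q[G]=K[G]/\langle z-q\rangle$. When~$G$
is one of $\Gamma$, $N$, $C^*$, $NC^*$ or~$N^*$, this ring is a directed
union of iterated skew Laurent polynomial rings over~$K$, so it is an Ore
domain. Put
$$
R=K_q[\Gamma],\qquad A=K_q[N],\qquad B=K_q[N^*],
$$
and let~$F\subset D_1\subset D$ be the division rings of fractions
of~$K_q[C^*]$, $K_q[NC^*]$ and~$B$.

We may assume that the~$a_s$ generate~$M$ over~$R$. The quotient of~$M$ by
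its~$R$-torsion submodule embeds in a free~$R$-module. Since
$R=\Ind_C^\Gamma K$ is mixing of all orders, the~$a_s$ vanish in this
quotient. So each~$a_s$ is killed by a non-zero polynomial in~$t$ with
coefficients in~$A$. It follows that
$$
M_1=D_1\otimes_AM
$$
is finite-dimensional over~$D_1$.

Let~$M_{\rm t}$ be the~$A$-torsion submodule of~$M$, and
put~$\overline M=M/M_{\rm t}$. We claim that some~$a_s$ lies
outside~$M_{\rm t}$. Write~$\delta_s=t^{n_s}\nu_s$ with~$n_s\in\Z^*$
and~$\nu_s\in N^*$. Absorbing powers of~$t$ into the~$a_s$, we may assume
that any two~$n_s$ are equal or are distinct modulo~$\Z$. Suppose that
$Y=\sum_sAa_s$ is torsion. Then for most~$j$ the modules~$t^{n^{(j)}}Y$,
as~$n$ runs over the distinct values of~$n_s$, have pairwise disjoint
sets~$\Delta$. Their sum is direct by Lemma~\ref{torus}(2). So the
relation splits into relations for~$N$, which is impossible.

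\smallskip
\emph{Step 2: a valuation.}
Put~$V_0=D\otimes_AM=D\otimes_{D_1}M_1$. The group~$\Gamma^*$ acts
semilinearly on
$$
V=D\otimes_B\Ind_\Gamma^{\Gamma^*}M=\bigoplus_{n\in\Z^*/\Z}t^nV_0,
$$
and~$\Gamma N^*$ preserves each summand. Let~$\mathcal K$ be the~$D$-span
of the image of~$\ker\Phi_M$. Since~$\Ind_\Gamma^{\Gamma^*}\overline M$
embeds in~$V$, Step~1 shows that~$\mathcal K\neq0$. By clearing
denominators, if the image of~$\rho\in\Ind_\Gamma^{\Gamma^*}M$ lies
in~$\mathcal K$ then
\begin{equation}\label{clear}
b\,\Phi_M(\rho)=0\quad\text{for some }b\in B\setminus\{0\}.
\end{equation}
As there are no relations for~$N$, it follows
that~$\mathcal K\cap V_0=0$.

The group~$\Lambda=N^*/NC^*=(\Z^*)^2/\Z^2$ is torsion-free, and
$\Q\otimes\Lambda$ is a vector space over~$\Q(\lambda)$ on which~$t$ acts
as~$\lambda$. Order it lexicographically with respect to a basis. This
order is~$t$-invariant, and no non-zero element has a finite orbit under a
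non-zero power of~$t$. The ring~$B$ is graded by~$\Lambda$, and the lowest
degree defines a valuation~$v$ on~$D$. It is trivial on~$D_1$, which is
also its residue division ring. Extend~$v$ to~$V_0$ by
$$
v\Bigl(\sum_id_i\otimes e_i\Bigr)=\min_iv(d_i),
$$
where~$(e_i)$ is any basis of~$M_1$. Then~$v(\gamma u)=\gamma v(u)$
for~$\gamma\in\Gamma$. If~$v(u)\ge0$, there is a unique~$\ini(u)\in M_1$
with~$v(u-\ini(u))>0$. Non-zero elements with distinct valuations are
linearly independent over~$D_1$.

Let~$U$ be a~$t$-invariant~$D$-subspace of~$V_0$. We claim that
\begin{equation}\label{descent}
\ini(u)\in U\quad\text{for all }u\in U\text{ with }v(u)\ge0.
\end{equation}
These initial terms form a~$t$-invariant~$D_1$-subspace~$U_1$ of~$M_1$.
Let~$U'$ be the~$D$-span of a complement to~$U_1$ in~$M_1$. Initial terms
from~$U$ and~$U'$ cannot cancel, so $v(u+u')=\min\{v(u),v(u')\}$
for~$u\in U$ and~$u'\in U'$. Lifts of a basis of~$U_1$ are independent
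over~$D$, so~$V_0=U\oplus U'$. If~$\pi$ is the projection onto~$U'$, then
$$
v(\pi e)=\max_{u\in U}v(e-u)>0\quad\text{for }e\in U_1.
$$
So the values of~$v$ on~$\pi(U_1)\setminus\{0\}$ form a~$t$-invariant set
of positive elements. This set is finite, because~$\pi(U_1)$ is
finite-dimensional over~$D_1$. Hence it is empty, which
proves~\eqref{descent}. In particular~$U\cap M_1\neq0$ if~$U\neq0$.

\smallskip
\emph{Step 3: the element~$g$.}
Choose a non-zero element of~$\mathcal K$ of minimal support, translated so
that it has a component in~$V_0$. Since~$\mathcal K\cap V_0=0$, it also
has a component in some~$t^nV_0$ with~$n\notin\Z$. Let~$W$ be the~$D$-span
of its~$\Gamma$-orbit. Then~$W$ projects injectively to~$V_0$ and
to~$t^nV_0$. Write~$W_0$ and~$W_n$ for the images.

Applying~\eqref{descent} to~$t^{-n}W_n$ gives a non-zero element
of~$W_n\cap t^nM_1$. Since~$M_1$ is finite-dimensional and~$t$-invariant,
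this element is killed by a non-zero element
of~$K_q[t^n\Gamma C^*t^{-n}]$. So is the corresponding element of~$W_0$,
which we write as~$\beta u$ with~$\beta\in N^*$ and~$v(u)=0$. Thus
$$
fu=0\quad\text{for some non-zero }f\in K_q[G],\quad\text{where }
G=\beta^{-1}t^n\Gamma C^*t^{-n}\beta.
$$
The left cosets of~$\Gamma C^*$ in~$\Gamma N^*$ are indexed by~$\Lambda$,
the coset of~$\gamma$ having index~$v(\gamma u)$. Left multiplication
preserves their order. So, multiplying~$f$ by an element of~$G$, we may
assume that the lowest coset occurring in~$f$ is~$\Gamma C^*$ itself.
Let~$f_0\neq0$ be the part of~$f$ supported on~$H=G\cap\Gamma C^*$. Taking
initial terms gives
$$
f_0\ini(u)=0.
$$
Since~$n\notin\Z$, we have~$\Z^2\cap t^n\Z^2=0$ in~$(\Z^*)^2$, and
so~$H\cap N^*=C^*$. Therefore~$H=\langle g\rangle C^*$ for
some~$g\in\Gamma$. Non-zero elements of~$K_q[C^*]$ act injectively
on~$M_1$, so~$g\notin N$. Thus~$f_0$ is a non-zero Laurent polynomial
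in~$g$ over~$F$. By~\eqref{descent} we have~$\ini(u)\in W_0$, so~$W$
contains a non-zero element~$w$ with~$f_0w=0$.

Every summand of~$V$ has the form~$g^{k}V_0$ with~$k\in\Z^*$, and~$g^k$
commutes with~$f_0$. So~$w$ is a sum of terms~$g^ku$, in which~$u\in V_0$
is killed by~$f_0$. Consider such a~$u$. The~$F$-span~$U$ of
its~$g$-orbit is finite-dimensional, so~$v$ takes finitely many values
on~$U\setminus\{0\}$. They form a~$g$-invariant set, so they are all zero.
The same reasoning applies to~$u-\ini(u)$, which must therefore vanish.
Hence~$U\subset M_1$.

Now~$M_1$ is the module of fractions of~$F\otimes_K\overline M$
over~$A_F=F\otimes_KA$. The image of~$A_FU$
in~$M_1/(F\otimes_K\overline M)$ is finitely generated, torsion
and~$g$-invariant, so it is zero by Lemma~\ref{torus}(3). Thus~$u$ lies in
the~$F[g^{\pm1}]$-torsion submodule of~$F\otimes_K\overline M$. This
submodule is spanned over~$F$ by the~$K[g^{\pm1}]$-torsion elements
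of~$\overline M$.

It follows that a non-zero~$F$-multiple of~$w$ is the image of an element
$$
\rho=\sum_ig^{n_i}z^{m_i}\otimes c_i\qquad
(n_i,m_i\in\Z^*,\ c_i\in M),
$$
where the images~$\overline{c_i}\in\overline M$ are non-zero and are
killed by~$P(g)$ for some polynomial~$P$ over~$K$ with~$P(0)\neq0$.
After absorbing elements of~$\langle g,z\rangle$ into the~$c_i$ and
collecting terms, the pairs~$(n_i,m_i)$ are distinct modulo~$\Z^2$, and
any two~$n_i$ are equal or are distinct modulo~$\Z$. Put
$$
\rho^{(j)}=\sum_ig^{n_i^{(j)}}z^{m_i^{(j)}}c_i\in M.
$$
Take~$b$ as in~\eqref{clear}. The~$N$-module~$A$ is mixing, hence mixing
of all orders, so~$B=\Ind_N^{N^*}A$ embeds in~$A^*$. Thus, for most~$j$,
\begin{equation}\label{bounded}
\begin{gathered}
\text{$\rho^{(j)}$ is killed by a non-zero element of~$A$}\\
\text{whose number of terms is bounded independently of~$j$.}
\end{gathered}
\end{equation}
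In particular the image of~$\rho^{(j)}$ in~$\overline M$ is zero. It
remains to lift this relation from~$\overline M$ to~$M$.

\smallskip
\emph{Step 4: lifting.}
Put~$\Gamma_g=\langle g\rangle N$. This has finite index in~$\Gamma$,
so~$M$ is a Noetherian~$K_q[\Gamma_g]$-module. In any
non-zero~$\Gamma_g$-submodule of~$M_{\rm t}$, choose a non-zero
cyclic~$A$-module~$Y'$ with~$|\Delta(Y')|$ minimal. All its non-zero
submodules have the same set~$\Delta$, so no two of the modules~$g^kY'$
have isomorphic non-zero submodules. By Lemma~\ref{support} their sum is
direct. A maximal direct sum of~$\Gamma_g$-modules of this kind has
finitely many terms. So~$M_{\rm t}$ has an essential~$\Gamma_g$-submodule
$\bigoplus_{k\in\Z}g^kY$, with~$Y$ finitely generated over~$A$.

Let~$E$ be the injective hull of the~$A$-module~$Y$. It is a torsion
module, and~$\Delta(Ae)$ meets~$\Delta(Y)$ for every non-zero~$e\in E$.
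Extend the projection~$\bigoplus_kg^kY\to Y$ to an~$A$-linear
map~$\phi:M\to E$, and define
$$
\iota:M\to E^{\Z},\qquad\iota(a)(k)=\phi(g^{-k}a).
$$
This is a map of~$\Gamma_g$-modules, where~$g$ acts on~$E^\Z$ by the shift
and~$\nu\in N$ acts on the~$k$th coordinate by~$g^{-k}\nu g^k$. It is
injective on~$\bigoplus_kg^kY$, hence on~$M_{\rm t}$. So we may regard~$M$
as a submodule of~$E^\Z\oplus\overline M$.

Suppose that~$a\in M$ is killed by a non-zero~$b\in A$ with at most~$l$
terms. If~$\iota(a)(k)\neq0$, then by Lemma~\ref{torus}(1) some difference
of exponents of~$g^{-k}bg^k$ is parallel to a line in~$\Delta(Y)$. Each
difference and each line account for at most one~$k$. Hence
\begin{equation}\label{few}
\iota(a)\text{ has at most }l^2|\Delta(Y)|\text{ non-zero coordinates.}
\end{equation}

Put~$s_i=\iota(c_i)$. By~\eqref{few}, $P(g)s_i$ has finite support. So
there are sequences~$s_i^+$ and~$s_i^-$, killed by~$P(g)$, that agree
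with~$s_i$ for all large positive and all large negative~$k$ respectively.
Let~$n$ be one of the~$n_i$, or an element of~$\Z^*$ below all of them,
and put
$$
\sigma_n^{(j)}=\sum_{n_i\le n}g^{n_i^{(j)}}z^{m_i^{(j)}}s_i^+
+\sum_{n_i>n}g^{n_i^{(j)}}z^{m_i^{(j)}}s_i^-.
$$
The sequences~$\sigma_n^{(j)}$ and~$\iota(\rho^{(j)})$ agree on an
interval whose length exceeds any given bound for most~$j$.
By~\eqref{bounded} and~\eqref{few}, $\sigma_n^{(j)}$ therefore
has~$\deg P$ consecutive zeros for most~$j$. It satisfies the linear
recurrence given by~$P$, so it vanishes identically. Subtracting these
identities for consecutive values of~$n$ gives
$$
\sum_{n_i=n}z^{m_i^{(j)}}(s_i^+-s_i^-)=0\quad\text{for most }j.
$$
Since~$z$ acts as~$q$, the module~$E^\Z$ is mixing for~$C$.
Theorem~\ref{abelian} now shows that~$s_i^+=s_i^-$ for every~$i$.

Put~$w_i=(s_i^+,\overline{c_i})\in E^\Z\oplus\overline M$. These elements
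are non-zero and are killed by~$P(g)$, and
\begin{equation}\label{final}
\sum_ig^{n_i^{(j)}}z^{m_i^{(j)}}w_i=0\quad\text{for most }j.
\end{equation}
Moreover~$w_i-c_i$ is a finitely supported sequence, so it
is~$A$-torsion. The~$K_q[\Gamma_g]$-module generated by the~$w_i$
in~$(E^\Z\oplus\overline M)/M$ is thus finitely generated and torsion
over~$A$. It is zero by Lemma~\ref{torus}(3), so each~$w_i$ lies in~$M$.
Then~\eqref{final} is a relation in~$M$ for~$\langle g,z\rangle\cong\Z^2$,
contradicting Theorem~\ref{abelian}.
\end{proof}

We do not know whether Proposition~\ref{obstructions}(2) is the only
obstruction to the Schmidt--Ward property among polycyclic groups. Nor do
we know whether, in Theorem~\ref{reduction}, failure of mixing on~$r$ sets
is always witnessed on an abelian subgroup with the same~$r$.

\end{document}
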